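\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\lxr}{\longrightarrow}
\newcommand{\La}{\Lambda}
\newcommand{\D}{\mathsf{D}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\op}{\mathsf{op}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\smod}{\mathsf{mod}}
\DeclareMathOperator{\pd}{\mathsf{pd}}
\DeclareMathOperator{\gd}{\mathsf{gl.dim}}
\DeclareMathOperator{\rp}{\mathsf{rep.dim}}
\DeclareMathOperator{\wrd}{\mathsf{w.res.dim}}

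\begin{document}

\title[On the Instability of Representation Dimension]{On the Instability of Representation Dimension: Corner Algebras, Tensor Products and Tilting Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the behaviour of representation dimension under the standard operations on finite-dimensional algebras. We show that it is not monotone with respect to corner algebras or tensor products, and that the failure is unbounded. Over any field and for any $n\geq 2$ we construct an algebra $\La$ of representation dimension at least $n+2$ which is obtained by deleting one vertex from an algebra of representation dimension at most $7$, and whose tensor product with the Kronecker algebra has representation dimension at most $9$. Moreover $\La$ admits a separating tilting module of projective dimension one whose endomorphism algebra has representation dimension at most $7$. We also deduce that a one-point coextension can raise the representation dimension from $3$ to an arbitrarily large value.
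\end{abstract}

\maketitle
\setcounter{tocdepth}{1} \tableofcontents

\section{Introduction}

The representation dimension $\rp\La$ of a finite-dimensional algebra $\La$ is the least global dimension of the endomorphism ring of a generator-cogenerator. It goes back to Auslander \cite{Auslander}, who proved that $\rp\La\leq 2$ precisely when $\La$ is of finite representation type, and who expected larger values to reflect the complexity of the module category. Iyama \cite{Iyama} showed that it is always finite, and Rouquier \cite{Rouquier} that it takes arbitrarily large values. Auslander's expectation has recently received strong support from the theorem of Chen, Chen, Wen and Xia \cite{CCWX} that tame algebras have representation dimension at most $3$.

Much less is known about how the invariant changes when the algebra is changed. It is preserved by stable equivalences \cite{Guo}, and by derived equivalences between self-injective algebras \cite{Xi:qh}. Happel and Unger \cite{HU} investigated its behaviour under tilting and proved that piecewise hereditary algebras have representation dimension at most $3$. Over a perfect field it is subadditive on tensor products \cite{Xi:tensor}, and Ringel \cite{Ringel} computed it for tensor products of representation-infinite bipartite path algebras, where each new factor raises it by one. Finally Oppermann \cite{Oppermann:wild} showed that wild algebras have one-point extensions of representation dimension at least $4$.

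These results leave open three basic problems.
\begin{enumerate}
\item[$(\alpha)$] Is $\rp e\Sigma e\leq \rp\Sigma$ for every idempotent $e$ of an algebra $\Sigma$?
\item[$(\beta)$] Is $\rp\La\leq\rp(\La\otimes_k\Sigma)$ for all non-zero algebras $\La$ and $\Sigma$?
\item[$(\gamma)$] If $T$ is a tilting $\La$-module of projective dimension one, do $\rp\La$ and $\rp\End_\La(T)^{\op}$ differ by a bounded amount?
\end{enumerate}
If representation dimension measures complexity, one expects positive answers. Indeed in $(\alpha)$ the category $\smod e\Sigma e$ is a Serre quotient of $\smod\Sigma$, and in $(\beta)$ every $\La$-module is a direct summand of the restriction of a module over $\La\otimes_k\Sigma$.

The purpose of this paper is to answer all three problems in the negative, in a strong form: in each case one of the two dimensions stays bounded while the other tends to infinity. A single family of algebras serves for all three.

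The difficulty lies in the lower bound. The methods of Rouquier \cite{Rouquier}, Krause--Kussin \cite{KK} and Oppermann \cite{Oppermann} bound $\rp\La$ from below by the number of steps needed to build all $\La$-modules from a fixed one. This number does not increase on passing to a corner algebra, so on its own it cannot produce a counterexample to $(\alpha)$. We use in addition that a generator-cogenerator contains the injective modules. This forces certain left exact functors to be exact on the resolutions which compute $\rp\La$. For a suitable $\La$ it allows us to transport these resolutions to a different algebra, to which the known lower bound applies.

We now describe the contents of the paper.

Section 2 contains the background on resolutions and triangular matrix algebras, together with the upper bound that we use. In section 3 we attach an algebra $\La(H,\fc)$ to any ideal $\fc$ of an algebra $H$, and we prove that $\rp\La(H,\fc)$ exceeds the weak resolution dimension of $H/\fc$ by at least two, see Theorem \ref{thm:lower}. Choosing $H$ hereditary and $H/\fc$ a Beilinson algebra, we obtain algebras $\La_n$ with $\rp\La_n\geq n+2$.

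In section 4 we settle problems $(\alpha)$ and $(\beta)$. We show that $\La_n$ is both a corner algebra and a factor algebra of a one-point extension of representation dimension at most $7$, see Theorem \ref{thm:corner}. We also show that tensoring $\La_n$ with the Kronecker algebra lowers the representation dimension to at most $9$, see Theorem \ref{thm:tensor}. Consequences for one-point coextensions and separable equivalences are given in Corollaries \ref{cor:coext} and \ref{cor:sep}.

In section 5 we settle problem $(\gamma)$ by constructing a separating tilting $\La_n$-module whose endomorphism algebra has representation dimension at most $7$, see Theorem \ref{thm:tilting}. We end by indicating some cases which our examples do not decide.

\section{Preliminaries}

We gather here the standard facts on which the proofs rest.

\subsection{Representation Dimension and Resolutions}
A module $G$ over an algebra $\La$ is a {\bf generator-cogenerator} if $\La\oplus\D\La\in\add G$. The {\bf representation dimension} of $\La$ is
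\[
\rp\La=\inf\big\{\gd\End_\La(G) \ | \ G \text{ is a generator-cogenerator}\big\}.
\]
An exact sequence is called {\bf $G$-exact} if it remains exact under $\Hom_\La(G,-)$. The following is due to Auslander \cite{Auslander}, see also \cite[Lemma 2.1]{EHIS}.

\begin{lem}\label{lem:auslander}
Let $G$ be a generator-cogenerator and let $d\geq 0$. Then the following are equivalent.
\begin{enumerate}
\item $\gd\End_\La(G)\leq d+2$.
\item Any $\La$-module $M$ admits a $G$-exact sequence
\[
0\lxr G_d\lxr\cdots\lxr G_0\lxr M\lxr 0,\qquad G_i\in\add G.
\]
\end{enumerate}
\end{lem}

Dropping the requirement of $G$-exactness leads to a coarser invariant. By the {\bf weak resolution dimension} $\wrd B$ of an algebra $B$ we mean the least $d\geq 0$ for which there is a $B$-module $W$ such that any $B$-module $N$ admits an exact sequence
\begin{equation}\label{eq:weak}
0\lxr W_d\lxr\cdots\lxr W_0\lxr N\lxr 0,\qquad W_i\in\add W.
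\end{equation}

\subsection{Triangular Matrix Algebras}\label{sub:tri}
Let $R$ and $S$ be algebras, let $E$ be an $S$-$R$-bimodule, and consider
\[
\La=\begin{pmatrix} R&0\\ E&S\end{pmatrix}.
\]
We refer to \cite[III.2]{ARS} for the following facts. A $\La$-module is a triple $(X,Y,\varphi)$, where $X\in\smod R$, $Y\in\smod S$, and the structure map $\varphi\colon E\otimes_RX\to Y$ is $S$-linear. A morphism $(X,Y,\varphi)\to(X',Y',\varphi')$ is a pair of homomorphisms $(f,g)$ with $g\varphi=\varphi'(1\otimes f)$. Omitting the structure maps from the notation, we have
\begin{equation}\label{eq:projinj}
\La\cong(R,E)\oplus(0,S)\qquad\text{and}\qquad \D\La\cong(\D R,0)\oplus(\D E,\D S).
\end{equation}
The structure map of $(R,E)$ is the multiplication. The structure map of $(\D E,\D S)$ is the evaluation, where we identify $\D E=\Hom_S(E,\D S)$. Moreover
\begin{equation}\label{eq:gldim}
\gd\La\ \leq\ \max\big\{\gd S,\ \gd R+\pd{_SE}+1\big\}\ \leq\ \gd R+\gd S+1.
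\end{equation}

Our upper bounds come from the next observation, compare \cite{HU}.

\begin{lem}\label{lem:upper}
Let $X$ be a generator and $Y$ a cogenerator of $\smod\La$ such that $\Hom_\La(Y,X)=0$. Then
\[
\rp\La\ \leq\ \gd\End_\La(X)+\gd\End_\La(Y)+1.
\]
In particular if $\Hom_\La(\D\La,\La)=0$, then $\rp\La\leq 2\gd\La+1$.
\begin{proof}
The module $X\oplus Y$ is a generator-cogenerator. Its endomorphism ring is a triangular matrix algebra with diagonal entries $\End_\La(X)$ and $\End_\La(Y)$, so \eqref{eq:gldim} applies.
\end{proof}
\end{lem}

\subsection{Tilting Modules}
A $\La$-module $T$ is a {\bf tilting module} if $\pd T\leq 1$, $\Ext^1_\La(T,T)=0$, and $T$ has as many non-isomorphic indecomposable summands as $\La$. It is {\bf separating} if any indecomposable module $M$ satisfies $\Hom_\La(T,M)=0$ or $\Ext^1_\La(T,M)=0$.

Let $H$ be hereditary, with Auslander--Reiten translation $\tau$. Submodules of projective $H$-modules are projective, so $\Hom_H(N,H)=0$ if and only if $N$ has no non-zero projective summand. The functor $\tau^{-1}$ is an equivalence from the modules without injective summands to the modules without projective summands. Finally $\Ext^1_H(N,Y)\cong\D\Hom_H(Y,\tau N)$ for all $N$ and $Y$. See \cite{ARS} for these facts.

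\medskip

{\bf Conventions and Notations.} We work over an arbitrary field $k$, and $\D=\Hom_k(-,k)$. Except for the commutative rings in the proof of Proposition \ref{prop:beilinson}, algebras and modules are finite-dimensional over $k$. We write $\smod\La$ for the category of left $\La$-modules, and $\add G$ for the direct summands of finite direct sums of copies of $G$. Maps and paths are composed from right to left.

\section{A Lower Bound for the Representation Dimension}

Let $H$ be an algebra, let $\fc$ be a proper two-sided ideal of $H$, and set $B=H/\fc$. We regard $\D H\oplus B$ as an $(H\times k)$-$H$-bimodule, where the first factor of $H\times k$ acts on $\D H$ and the second on $B$.

\begin{defn}
The algebra associated to the pair $(H,\fc)$ is
\[
\La(H,\fc):=\begin{pmatrix} H&0\\ \D H\oplus B& H\times k\end{pmatrix}.
\]
\end{defn}

Since $B\otimes_HX=X/\fc X$, a module over $\La(H,\fc)$ is a tuple
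\[
M=(X,Y,Z;\varphi,\psi).
\]
Here $X$ and $Y$ are $H$-modules, $Z$ is a vector space, $\varphi\colon\D H\otimes_HX\to Y$ is $H$-linear, and $\psi\colon X\to Z$ is a $k$-linear map with $\psi(\fc X)=0$. We write $(X,Y,Z)$ when the maps are clear.

\subsection{Transport of Resolutions}
The main result of this section is the following.

\begin{thm}\label{thm:lower}
Let $\La=\La(H,\fc)$. There is an additive functor $\mathsf F\colon\smod\La\to\smod B$ with the following properties.
\begin{enumerate}
\item $\mathsf F$ sends $\D\La$-exact short exact sequences to short exact sequences.
\item Any $B$-module is isomorphic to $\mathsf F(M)$ for some $\La$-module $M$.
\end{enumerate}
Consequently, if $\wrd B\geq 1$, then
\[
\rp\La(H,\fc)\ \geq\ \wrd (H/\fc)+2.
\]
\begin{proof}
For $M=(X,Y,Z;\varphi,\psi)$ we set
\[
\mathsf t(M)=\{x\in X \ | \ \psi(Hx)=0\}\qquad\text{and}\qquad \mathsf F(M)=X/\mathsf t(M).
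\]
Thus $\mathsf t(M)$ is the largest $H$-submodule of $X$ on which $\psi$ vanishes. It contains $\fc X$, so $\mathsf F(M)$ is a $B$-module. If $(f,g,h)\colon M\to M'$ is a morphism, then $\psi'f=h\psi$ and therefore $f(\mathsf t(M))\subseteq\mathsf t(M')$. Hence $\mathsf t$ and $\mathsf F$ are additive functors.

(1) By \eqref{eq:projinj}, the module
\[
I=(H,\D H,0;\mu,0)
\]
is a direct summand of $\D\La$, where $\mu\colon\D H\otimes_HH\to\D H$ is the multiplication. A morphism $I\to M$ consists of $H$-linear maps $f\colon H\to X$ and $g\colon\D H\to Y$ such that
\[
g\mu=\varphi(1\otimes f)\qquad\text{and}\qquad\psi f=0.
\]
Since $\mu$ is invertible, the first equation determines $g$ and imposes no condition on $f$. The second says that $f(1)\in\mathsf t(M)$. We obtain a natural isomorphism
\begin{equation}\label{eq:t}
\Hom_\La(I,M)\ \cong\ \mathsf t(M).
\end{equation}
Now let $0\to M'\to M\to M''\to 0$ be $\D\La$-exact. The first components form an exact sequence $0\to X'\to X\to X''\to 0$. By \eqref{eq:t} its subcomplex $0\to\mathsf t(M')\to\mathsf t(M)\to\mathsf t(M'')\to 0$ is exact as well. Hence so is the quotient complex $0\to\mathsf F(M')\to\mathsf F(M)\to\mathsf F(M'')\to 0$.

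(2) If $N$ is a $B$-module, then $M=(N,0,N;0,1_N)$ is a $\La$-module, because $\fc N=0$. We have $\mathsf t(M)=0$, so $\mathsf F(M)=N$.

Finally let $G$ be a generator-cogenerator with $\gd\End_\La(G)\leq d+2$, where $d\geq 0$. Let $N$ be a $B$-module and write $N\cong\mathsf F(M)$. By Lemma \ref{lem:auslander} there is a $G$-exact sequence $0\to G_d\to\cdots\to G_0\to M\to 0$ with $G_i\in\add G$. Since $\Hom_\La(G,-)$ is left exact, this sequence is spliced from $G$-exact short exact sequences. These are $\D\La$-exact because $\D\La\in\add G$. By (1) the sequence
\[
0\lxr\mathsf F(G_d)\lxr\cdots\lxr\mathsf F(G_0)\lxr N\lxr 0
\]
is exact, and $\mathsf F(G_i)\in\add\mathsf F(G)$. It follows that $\wrd B\leq d$. If $\wrd B\geq 1$, this rules out $d=\wrd B-1$, and the stated inequality follows.
\end{proof}
\end{thm}

\subsection{Beilinson Algebras}
Fix $n\geq 2$. Let $Q_n$ be the quiver with vertices $0,1,\dots,n$ and with $n+1$ arrows $x_0,\dots,x_n$ from $j$ to $j+1$, for each $0\leq j<n$. We set $H_n=kQ_n$, and we let $\fc_n$ be the ideal generated by all commutators $x_ax_b-x_bx_a$ of length two. Then $B_n=H_n/\fc_n$ is the Beilinson algebra of the projective $n$-space.

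The next result is essentially due to Rouquier \cite{Rouquier, Rouquier:dim}; see Krause--Kussin \cite{KK} and Oppermann \cite{Oppermann} for Beilinson algebras. We include their localization argument in the form needed here, valid over any field.

\begin{prop}\label{prop:beilinson}
We have $\wrd B_n\geq n$.
\begin{proof}
Let $R=k[t_1,\dots,t_n]$ and let $v_1,\dots,v_n$ be the standard basis of $k^n$. For a $B_n$-module $N$, with vector space $N_j$ at the vertex $j$, we define
\[
\mathsf K(N)^j=R\otimes_k{\textstyle\bigwedge^j}k^n\otimes_kN_j,\qquad
\partial=\sum_{a=1}^n (v_a\wedge -)\otimes(x_a-t_ax_0),
\]
for $0\leq j\leq n$. The operators $x_a-t_ax_0$ commute by the relations of $B_n$, so $\partial^2=0$. Thus $\mathsf K$ is an exact functor from $\smod B_n$ to bounded complexes of finitely generated free $R$-modules.

Suppose that $W$ and $d$ are such that any $B_n$-module has a resolution \eqref{eq:weak}. By generic freeness there is a non-zero $f\in R$ such that the cohomology of $\mathsf K(W)$ becomes free after inverting $f$. Choose a maximal ideal $\fm$ with $f\notin\fm$. Then $R_\fm$ is regular local of dimension $n$, and $L=R/\fm$ is a finite extension of $k$.

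We work in the derived category of $R_\fm$, and we call a morphism a \emph{ghost} if it induces zero in cohomology. If $W'\in\add W$, then $\mathsf K(W')_\fm$ has free cohomology, so it is a direct sum of shifts of $R_\fm$. Hence any ghost starting at a shift of $\mathsf K(W')_\fm$ is zero.

We claim that if $N$ has an $\add W$-resolution of length $r$, then any composite of $r+1$ ghosts starting at a shift of $\mathsf K(N)_\fm$ is zero. For $r=0$ this has just been shown. For $r>0$ there is an exact sequence $0\to N'\to W_0\to N\to 0$, where $N'$ has a resolution of length $r-1$. It gives a triangle
\[
\mathsf K(W_0)_\fm\lxr\mathsf K(N)_\fm\lxr\mathsf K(N')_\fm[1]\lxr\mathsf K(W_0)_\fm[1].
\]
The first ghost vanishes on $\mathsf K(W_0)_\fm$, so it factors through $\mathsf K(N')_\fm[1]$. Since ghosts form an ideal, the whole composite factors through a composite of $r$ ghosts starting at $\mathsf K(N')_\fm[1]$. The claim follows by induction.

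Now let $N$ be the $B_n$-module with $N_j=L$ for all $j$, on which $x_0$ acts as the identity and $x_a$ acts as the residue class $\bar t_a$, for $1\leq a\leq n$. Then $\mathsf K(N)$ is the Koszul complex of the regular sequence $(\bar t_a-t_a)_{a}$ in $R\otimes_kL=L[t_1,\dots,t_n]$. Hence $\mathsf K(N)_\fm\cong L[-n]$, and any composite of $d+1$ ghosts starting at $L$ is zero.

On the other hand, the syzygies in the minimal free resolution of $L$ over $R_\fm$ give $n$ ghosts
\[
L\lxr(\Omega L)[1]\lxr\cdots\lxr(\Omega^nL)[n],
\]
whose composite is non-zero because $\pd_{R_\fm}L=n$. We conclude that $d\geq n$.
\end{proof}
\end{prop}

For the rest of the paper we set
\[
\La_n:=\La(H_n,\fc_n).
\]
This is a connected algebra with $2n+3$ simple modules. Since $H_n$ and $H_n\times k$ are hereditary, \eqref{eq:gldim}, Theorem \ref{thm:lower} and Proposition \ref{prop:beilinson} give
\begin{equation}\label{eq:main}
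\gd\La_n\leq 3\qquad\text{and}\qquad\rp\La_n\geq n+2.
\end{equation}

\section{Corner Algebras and Tensor Products}

The lower bound in \eqref{eq:main} depends on the module $I$ being injective. In this section we enlarge the algebra so that this property is lost.

\subsection{Corner Algebras and One-Point Extensions}
For an algebra $\La$, we denote by
\[
\La^+=\begin{pmatrix} k&0\\ \La&\La\end{pmatrix}
\]
the one-point extension of $\La$ by the regular module, and by $e$ the idempotent $\bigl(\begin{smallmatrix}0&0\\0&1\end{smallmatrix}\bigr)$. Then
\[
e\La^+e\ \cong\ \La\ \cong\ \La^+/\La^+(1-e)\La^+.
\]
The following answers problem $(\alpha)$.

\begin{thm}\label{thm:corner}
If $\La$ is a non-semisimple algebra, then $\rp\La^+\leq 2\gd\La+1$. In particular the algebra $\Sigma=\La_n^+$ has an idempotent $e$, with $1-e$ primitive, such that
\[
\rp\Sigma\leq 7\qquad\text{and}\qquad\rp e\Sigma e=\rp\big(\Sigma/\Sigma(1-e)\Sigma\big)\geq n+2.
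\]
\begin{proof}
Since $\gd\La\geq 1$, the first inequality of \eqref{eq:gldim} gives $\gd\La^+\leq\gd\La$. By Lemma \ref{lem:upper} it suffices to show that $\Hom_{\La^+}(\D\La^+,\La^+)=0$.

A $\La^+$-module is the same as a triple $(V,M,u)$, where $V$ is a vector space, $M$ is a $\La$-module, and $u\colon V\to M$ is $k$-linear. By \eqref{eq:projinj} we have
\[
\La^+\cong(k,\La,\iota)\oplus(0,\La,0)\qquad\text{and}\qquad
\D\La^+\cong(k,0,0)\oplus(\D\La,\D\La,1),
\]
where $\iota(c)=c\cdot 1_\La$. There is no non-zero map from $(k,0,0)$ to $\La^+$, since $\iota$ is injective. A map $(f,g)$ from $(\D\La,\D\La,1)$ to $(0,\La,0)$ has $f=0$, and hence $g=0$.

Finally a map $(f,g)$ from $(\D\La,\D\La,1)$ to $(k,\La,\iota)$ satisfies $g=\iota f$. So the image of $g$ is a left ideal of $\La$ contained in $k\cdot 1_\La$. As $\La\neq k$, this forces $g=0$, and then $f=0$. This proves the first assertion, and the second follows from \eqref{eq:main}.
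\end{proof}
\end{thm}

Thus adding one vertex may lower the representation dimension by any amount. It may also raise it by any amount. To see this we use the theorem of Lv and Zhang \cite{LZ}: if $H$ is a hereditary algebra over an algebraically closed field, then its duplicated algebra $\bigl(\begin{smallmatrix}H&0\\ \D H&H\end{smallmatrix}\bigr)$ has representation dimension at most $3$.

\begin{cor}\label{cor:coext}
Let $k$ be algebraically closed. For any $n\geq 2$ there is an algebra of representation dimension $3$ which has a one-point coextension of representation dimension at least $n+2$. The same holds for one-point extensions.
\begin{proof}
The idempotent of $\La_n$ given by the factor $k$ corresponds to the simple projective module $(0,0,k)$. Hence $\La_n$ is a one-point coextension of the duplicated algebra of $H_n$. The latter has the representation-infinite factor algebra $H_n$, so by \cite{Auslander} and \cite{LZ} its representation dimension is exactly $3$. Now apply \eqref{eq:main}. For one-point extensions pass to opposite algebras.
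\end{proof}
\end{cor}

\subsection{Tensor Products}
Let $K$ be the Kronecker algebra, that is, the path algebra of the quiver with two vertices and two parallel arrows. The following answers problem $(\beta)$.

\begin{thm}\label{thm:tensor}
Let $\La$ be an algebra, $X$ a generator and $Y$ a cogenerator of $\smod\La$. Then
\[
\rp(\La\otimes_kK)\ \leq\ \gd\End_\La(X)+\gd\End_\La(Y)+3.
\]
In particular $\rp(\La_n\otimes_kK)\leq 9$, whereas $\rp\La_n\geq n+2$.
\begin{proof}
Over $\La\otimes_kK$, the module $X\otimes_kK$ is a generator and $Y\otimes_k\D K$ is a cogenerator. The algebra $K$ is hereditary and has no non-zero projective-injective module, so
\[
\Hom_{\La\otimes_kK}(Y\otimes_k\D K,X\otimes_kK)\ \cong\ \Hom_\La(Y,X)\otimes_k\Hom_K(\D K,K)=0.
\]
Since $K\cong K^{\op}$, the endomorphism rings of these two modules are isomorphic to $\End_\La(X)\otimes_kK$ and $\End_\La(Y)\otimes_kK$. For any algebra $\Gamma$ we have
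\[
\Gamma\otimes_kK\ \cong\ \begin{pmatrix}\Gamma&0\\ \Gamma^2&\Gamma\end{pmatrix},
\]
so $\gd(\Gamma\otimes_kK)\leq\gd\Gamma+1$ by \eqref{eq:gldim}. The inequality now follows from Lemma \ref{lem:upper}. For the last assertion take $X=\La_n$ and $Y=\D\La_n$, and use \eqref{eq:main}.
\end{proof}
\end{thm}

We call two algebras $R$ and $S$ {\bf separably equivalent} if there are bimodules ${_RM_S}$ and ${_SN_R}$, projective on either side, such that $R$ is a bimodule summand of $M\otimes_SN$ and $S$ is a bimodule summand of $N\otimes_RM$. Separable equivalence was used in \cite{BE} to estimate the representation dimension of Hecke algebras and group algebras.

\begin{cor}\label{cor:sep}
The representation dimensions of separably equivalent algebras, not assumed to be connected, may differ by an arbitrarily large amount.
\begin{proof}
Let $S=\La_n\otimes_kK$ and $R=S\times\La_n$. Let $e=1\otimes\varepsilon$, where $\varepsilon$ is a primitive idempotent of $K$, so that $eSe\cong\La_n$. Set $M=S\oplus eS$ and $N=S\oplus Se$, the two factors of $R$ acting on the respective summands. Since $eS$ and $Se$ are free over $\La_n$, both bimodules are projective on either side. Moreover
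\[
M\otimes_SN\ \cong\ R\oplus Se\oplus eS\qquad\text{and}\qquad N\otimes_RM\ \cong\ S\oplus(Se\otimes_{\La_n}eS).
\]
Hence $R$ and $S$ are separably equivalent. We have $\rp S\leq 9$, whereas $\rp R\geq\rp\La_n\geq n+2$.
\end{proof}
\end{cor}

\section{Tilting Modules}

In the previous section the representation dimension was lowered by adding simple modules. We now obtain the same effect by a single tilt, which answers problem $(\gamma)$.

\begin{thm}\label{thm:tilting}
For any $n\geq 2$ there is a separating tilting $\La_n$-module $T$ such that
\[
\rp\End_{\La_n}(T)^{\op}\leq 7,\qquad\text{whereas}\qquad\rp\La_n\geq n+2.
\]
\end{thm}

Throughout the section we write $H=H_n$, $B=B_n$, $\La=\La_n$, and we set $U=\tau^{-1}H$. The proof requires two preliminary steps.

\begin{lem}\label{lem:vanish}
We have $\Hom_H(\D H\oplus\D B\oplus U,\,H)=0$. Moreover $U$ is a tilting $H$-module and $\End_H(U)^{\op}\cong H$.
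\begin{proof}
Let $e_j$ be the idempotent of the vertex $j$. For $0\leq j<n$, right multiplication by $x_0$ gives injective maps $He_{j+1}\to He_j$ and $Be_{j+1}\to Be_j$, since the free algebra and the polynomial ring are domains. Hence on both $\D H$ and $\D B$ all the arrows $x_0$ act surjectively. This property passes to direct summands.

No indecomposable projective $H$-module has this property. For $He_i$ with $i<n$, the arrow $x_0\colon i\to i+1$ acts as a map $k\to k^{n+1}$. For $He_n$, the arrow $x_0\colon n-1\to n$ acts as the map $0\to k$. So $\D H$ and $\D B$ have no non-zero projective summand. Neither has $U$, and the first assertion follows.

In particular $H$ has no non-zero injective summand. Therefore $\End_H(U)\cong\End_H(H)$ and $\tau U\cong H$. It follows that $U$ has $n+1$ non-isomorphic indecomposable summands, and that $\Ext^1_H(U,U)\cong\D\Hom_H(U,H)=0$.
\end{proof}
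\end{lem}

By \eqref{eq:projinj} we have $\La\cong P\oplus(0,H,0)\oplus(0,0,k)$, where $P=(H,\D H,B)$. We replace the middle summand and define
\[
T:=P\oplus(0,U,0)\oplus(0,0,k).
\]

\begin{prop}\label{prop:T}
The module $T$ is a separating tilting $\La$-module. Setting $H'=\End_H(U)^{\op}$, there is an isomorphism
\[
\End_\La(T)^{\op}\ \cong\ \begin{pmatrix} H&0\\ \D U\oplus B& H'\times k\end{pmatrix},
\]
where $\D U$ carries its natural $H'$-$H$-bimodule structure.
\begin{proof}
The functor $Y\mapsto(0,Y,0)$ is exact, preserves projectives, and is left adjoint to $(X,Y,Z)\mapsto Y$. Hence $\pd T\leq 1$, and for any $\La$-module $M=(X,Y,Z;\varphi,\psi)$ we have
\begin{equation}\label{eq:ext}
\Ext^1_\La(T,M)\ \cong\ \Ext^1_H(U,Y)\ \cong\ \D\Hom_H(Y,H).
\end{equation}
The middle component of $T$ is $\D H\oplus U$, so $\Ext^1_\La(T,T)=0$ by Lemma \ref{lem:vanish}. Since $T$ has $2n+3$ non-isomorphic indecomposable summands, it is a tilting module.

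Let $M$ be indecomposable with $\Ext^1_\La(T,M)\neq 0$. By \eqref{eq:ext} we can write $Y=Y'\oplus Q$, where $Q$ is non-zero projective. The module $\D H\otimes_HX$ is a factor of a direct sum of copies of $\D H$, so by Lemma \ref{lem:vanish} it has no non-zero map to $Q$. Hence the image of $\varphi$ lies in $Y'$, and $(0,Q,0)$ is a direct summand of $M$. Then $M=(0,Q,0)$ and $\Hom_\La(T,M)\cong\Hom_H(U,Q)=0$. Thus $T$ is separating.

Write $T=P\oplus T'$. We have $\End_\La(P)^{\op}\cong H$, $\End_\La(T')^{\op}\cong H'\times k$ and $\Hom_\La(P,T')=0$. Finally there are isomorphisms of $(H'\times k)$-$H$-bimodules
\[
\Hom_\La(T',P)\ \cong\ \Hom_H(U,\D H)\oplus\Hom_k(k,B)\ \cong\ \D U\oplus B.
\]
This gives the stated description of the endomorphism algebra.
\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:tilting}]
Let $\Gamma=\End_\La(T)^{\op}$. Since $H'\cong H$ is hereditary, Proposition \ref{prop:T} and \eqref{eq:gldim} give $\gd\Gamma\leq 3$. By Lemma \ref{lem:upper} and \eqref{eq:main}, it remains to show that $\Hom_\Gamma(\D\Gamma,\Gamma)=0$.

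We write $\Gamma$-modules as triples consisting of an $H$-module, an $H'$-module and a vector space. By \eqref{eq:projinj},
\[
\D\Gamma\ \cong\ (\D H,0,0)\oplus(U,\D H',0)\oplus(\D B,0,k).
\]
The non-zero structure maps are the evaluations
\[
\D U\otimes_HU\lxr\D H'\qquad\text{and}\qquad B\otimes_H\D B\lxr k.
\]
The first is dual to the canonical bijection $H'\to\Hom_H(U,U)$, and the second is non-zero. So both are surjective. It follows that a morphism starting at $\D\Gamma$ is zero as soon as its first component is zero.

The first component of the regular module $\Gamma$ is $H$. Hence the first component of a morphism $\D\Gamma\to\Gamma$ lies in $\Hom_H(\D H\oplus U\oplus\D B,\,H)$, which vanishes by Lemma \ref{lem:vanish}. We conclude that $\Hom_\Gamma(\D\Gamma,\Gamma)=0$, and therefore $\rp\Gamma\leq 7$.
\end{proof}

\begin{cor}
There is no function $f\colon\mathbb N\to\mathbb N$ such that $\rp\End_A(T)^{\op}\leq f(\rp A)$ for all algebras $A$ and all tilting $A$-modules $T$.
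\begin{proof}
Let $T$ and $\Gamma$ be as above. By the tilting theorem \cite{HR}, $T$ is a tilting module over $A=\Gamma^{\op}$, and $\End_A(T)\cong\La_n$. An algebra and its opposite have the same representation dimension. So $\rp A\leq 7$, whereas $\rp\End_A(T)^{\op}\geq n+2$.
\end{proof}
\end{cor}

\begin{rem}
(i) We do not claim that the constants $7$ and $9$ are optimal. In particular we do not know whether the corner algebras of algebras of representation dimension $3$ have bounded representation dimension.

(ii) The proof of Theorem \ref{thm:lower} makes essential use of an injective module which is not projective. So our examples do not decide whether separably equivalent self-injective algebras, such as a group algebra and the group algebra of a Sylow subgroup, have the same representation dimension.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Auslander}
\textsc{M.~Auslander}, \textit{Representation dimension of Artin algebras}, Queen Mary College Mathematics Notes, London (1971).

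\bibitem{ARS}
\textsc{M.~Auslander, I.~Reiten and S.~Smal{\o}}, \textit{Representation Theory of Artin Algebras}, Cambridge University Press (1995).

\bibitem{BE}
\textsc{P.A.~Bergh and K.~Erdmann}, \textit{The representation dimension of Hecke algebras and symmetric groups}, Adv. Math. {\bf 228} (2011), 2503--2521.

\bibitem{CCWX}
\textsc{L.~Chen, Z.~Chen, Y.~Wen and W.~Xia}, \textit{Auslander-Reiten translation and the representation dimension of tame algebras}, preprint (2026), arXiv:2611.41684.

\bibitem{EHIS}
\textsc{K.~Erdmann, T.~Holm, O.~Iyama and J.~Schr\"oer}, \textit{Radical embeddings and representation dimension}, Adv. Math. {\bf 185} (2004), 159--177.

\bibitem{Guo}
\textsc{X.~Guo}, \textit{Representation dimension: an invariant under stable equivalence}, Trans. Amer. Math. Soc. {\bf 357} (2005), 3255--3263.

\bibitem{HR}
\textsc{D.~Happel and C.M.~Ringel}, \textit{Tilted algebras}, Trans. Amer. Math. Soc. {\bf 274} (1982), 399--443.

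\bibitem{HU}
\textsc{D.~Happel and L.~Unger}, \textit{Representation dimension and tilting}, J. Pure Appl. Algebra {\bf 215} (2011), 2315--2321.

\bibitem{Iyama}
\textsc{O.~Iyama}, \textit{Finiteness of representation dimension}, Proc. Amer. Math. Soc. {\bf 131} (2003), 1011--1014.

\bibitem{KK}
\textsc{H.~Krause and D.~Kussin}, \textit{Rouquier's theorem on representation dimension}, Contemp. Math. {\bf 406}, Amer. Math. Soc. (2006), 95--103.

\bibitem{LZ}
\textsc{H.~Lv and S.~Zhang}, \textit{Representation dimension of $m$-replicated algebras}, Sci. China Math. {\bf 53} (2010), 1603--1608.

\bibitem{Oppermann}
\textsc{S.~Oppermann}, \textit{Lower bounds for Auslander's representation dimension}, Duke Math. J. {\bf 148} (2009), 211--249.

\bibitem{Oppermann:wild}
\textsc{S.~Oppermann}, \textit{Wild algebras have one-point extensions of representation dimension at least four}, J. Pure Appl. Algebra {\bf 213} (2009), 1945--1960.

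\bibitem{Ringel}
\textsc{C.M.~Ringel}, \textit{On the representation dimension of Artin algebras}, Bull. Inst. Math. Acad. Sin. (N.S.) {\bf 7} (2012), 33--70.

\bibitem{Rouquier}
\textsc{R.~Rouquier}, \textit{Representation dimension of exterior algebras}, Invent. Math. {\bf 165} (2006), 357--367.

\bibitem{Rouquier:dim}
\textsc{R.~Rouquier}, \textit{Dimensions of triangulated categories}, J. K-Theory {\bf 1} (2008), 193--256.

\bibitem{Xi:tensor}
\textsc{C.C.~Xi}, \textit{On the representation dimension of finite dimensional algebras}, J. Algebra {\bf 226} (2000), 332--346.

\bibitem{Xi:qh}
\textsc{C.C.~Xi}, \textit{Representation dimension and quasi-hereditary algebras}, Adv. Math. {\bf 168} (2002), 193--212.

\end{thebibliography}
\end{document}
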